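\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\X}{\hat{X}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title[Quotients of real symplectic $4$-manifolds]
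{Real symplectic $4$-manifolds and the universality of their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed oriented smooth $4$-manifold, after connected sum
with enough copies of $\CP$, is the quotient of a closed symplectic
$4$-manifold by an anti-symplectic involution. The symplectic manifold can be
taken to have the same fundamental group and a connected real part. It follows
that real Seiberg--Witten theory is nontrivial on a blow-up of every
$4$-manifold. The number of summands cannot be bounded independently of the
manifold, and they cannot be replaced by copies of $\CPb$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The quotient of a complex surface by an anti-holomorphic involution is a smooth
$4$-manifold. The first example is $\CP/\mathrm{conj}=S^4$, and it is an old
question which manifolds arise in this way; see \cite{Do,DK}. For $K3$ surfaces
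and many double planes with real points, the quotient is a connected sum of
standard pieces \cite{Do,Ak,Fi}, and Finashin \cite{Fi} conjectured that this is
so whenever the quotient is simply connected. The question makes equal sense for
anti-symplectic involutions, where particular quotients have recently been
studied in \cite{BSS1,BSS2}. There it is tied to gauge theory. Nakamura
\cite{N2} proved a nonvanishing theorem for the $\Pin^-(2)$-monopole invariants
of quotients by free anti-symplectic involutions, and proposed extending the
theory to involutions with fixed points. The real Seiberg--Witten invariants
\cite{Ga1,TW,Ba} cover that case, and they too are nontrivial on symplectic
manifolds \cite{Ga1}.

In this paper we determine, up to blow-ups, which $4$-manifolds these
nonvanishing theorems reach once fixed points are allowed. The answer is all of
them.

We fix some terms. Manifolds are smooth, and $4$-manifolds are connected and
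oriented. A \emph{real symplectic $4$-manifold} $(X,\omega,\iota)$ is a closed
symplectic $4$-manifold with an involution $\iota$ such that
$\iota^*\omega=-\omega$. The fixed set $F$ is a Lagrangian surface, called the
\emph{real part}. The quotient $\X=X/\iota$ is smoothed and oriented so that
$X\to\X$ is an orientation-preserving double cover branched along $F$.

\begin{Theorem}\label{thm:main}
Let $Y$ be a closed $4$-manifold. For every sufficiently large $n$ there is a
real symplectic $4$-manifold $(X,\omega,\iota)$ with an orientation-preserving
diffeomorphism
\[
X/\iota\;\cong\;Y\,\#\,n\CP .
\]
Moreover, $X$ can be chosen so that its real part is nonempty and connected, and
the projection induces an isomorphism $\pi_1(X)\cong\pi_1(Y)$.
\end{Theorem}

With the opposite orientation, $Y\#n\CP$ is the $n$-fold blow-up of
$\overline{Y}$. The summands therefore do not dissolve the smooth structure, as
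copies of $S^2\times S^2$ would. For instance, the Seiberg--Witten invariants of
$\overline Y$ can be recovered from the quotient.

\begin{Corollary}\label{cor:sw}
Let $Y$ be a closed $4$-manifold. For every sufficiently large $n$, there is a
closed connected surface $F\subset Y\#n\CP$ with the following properties.
\begin{enumerate}
\item A double cover of $Y\#n\CP$ branched along $F$ has a nonzero mod $2$ real
Seiberg--Witten invariant.
\item If $H^1(Y;\Z_2)\ne0$, then a double cover of $Y\#n\CP$ branched along $F$
has a nonzero $\Pin^-(2)$-monopole invariant.
\end{enumerate}
\end{Corollary}

The next result shows that the form of Theorem~\ref{thm:main} cannot be improved
in general. There is no bound on $n$ independent of $Y$, and copies of $\CPb$ do
not help.

\begin{Proposition}\label{prop:sharp}
If $T^4\,\#\,m(S^1\times S^3)\,\#\,a\CP\,\#\,b\CPb$ is the quotient of a real
symplectic $4$-manifold, then $5a\ge4m$.
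\end{Proposition}

\begin{Remark}
The manifold $X$ in Theorem~\ref{thm:main} cannot always be K\"ahler. It maps to
$Y$ with degree two, and no K\"ahler surface maps with nonzero degree to a real
hyperbolic $4$-manifold \cite{CT}.
\end{Remark}

Theorem~\ref{thm:main} is a four-dimensional counterpart of Sakuma's theorem
\cite{Sak} that every closed oriented $3$-manifold has a double branched cover
fibering over the circle. Its form recalls Taubes' theorem \cite{T0} that every
$4$-manifold has an anti-self-dual metric after enough blow-ups. Two earlier
results produce symplectic manifolds lying over a given one. Every closed simply
connected $4$-manifold has a symplectic $16$-fold branched cover \cite{ABC}, and
every closed oriented even-dimensional manifold receives a map of positive
degree from a symplectic one \cite{FP}. Neither presents the given manifold as a
quotient by an anti-symplectic involution.

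We construct $X$ as a real Lefschetz fibration over $S^2$, in the sense of
\cite{Ga2,Sal}. Its quotient is a Lefschetz fibration over a disc, closed up by
a bundle of handlebodies over the circle. A trisection \cite{GK} puts any $Y$ in
this form, by a use of Dehn twists similar to that in \cite{IS}. To recover $X$
from $Y$, the monodromy must be undone by real singular fibers of saddle type.
This is an inequality in a preorder on the real structures of the fiber
(\S\ref{sec:fiber}, \S\ref{sec:lef}). The main step (\S\ref{sec:blowup}) shows
that summing with $\CP$ makes the monodromy arbitrarily negative in this
preorder. As in \cite{AO}, we trade negative Dehn twists for positive ones by
means of the chain relation. The new points are to do so without changing the
quotient, and to control the boundary twists that the relation creates.

\section{Real structures on the fiber}\label{sec:fiber}

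\subsection{Handlebodies and saddle moves}
Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with mapping class
group $\Mod(\Sigma)$. Maps are composed from right to left, and curves are
simple and closed. In oriented coordinates $(s,\theta)\in[-2,2]\times\R/2\pi\Z$
around a curve $m$, the positive Dehn twist is
\[
t_m(s,\theta)=(s,\theta+2\pi\psi(s)),
\]
where $\psi$ decreases from $1$ on $\{s\le-1\}$ to $0$ on $\{s\ge1\}$. For a set
$\Delta$ of disjoint curves, put $t_\Delta=\prod_{m\in\Delta}t_m$.

A \emph{handlebody} is a $3$-dimensional handlebody $H$ whose boundary is
identified with $\Sigma$. It is determined by its \emph{meridians}, the curves
that bound discs in it. The group $\Mod(\Sigma)$ acts on handlebodies, and
$\Mod(H)$ denotes the stabilizer of $H$. A \emph{planar system} of $H$ is a set
of disjoint meridians that cuts $\Sigma$ into planar pieces. Such a system
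determines $H$. It always contains a \emph{cut system}, that is, a planar system
of $g$ curves. A \emph{$1$-handlebody} is a $4$-manifold of the form
$\natural_k(S^1\times B^3)$.

A \emph{real structure} on $\Sigma$ is an orientation-reversing involution $c$
with nonempty fixed set. We identify real structures that are conjugate by a
diffeomorphism isotopic to the identity. Then $\Mod(\Sigma)$ acts on them by
$f\cdot c=fcf^{-1}$. Put
\[
H_c=(\Sigma\times[-1,1])/\big((x,v)\sim(c(x),-v)\big),\qquad
\partial H_c=\Sigma\times\{1\}.
\]

We say that $c$ \emph{reflects} a curve $m$ if it preserves $m$ and reverses its
orientation. It is \emph{adapted} to $\Delta$ if it reflects every curve of
$\Delta$. If $c$ reflects $m$, we can choose the coordinates above so that
$c(s,\theta)=(s,-\theta)$. Then $ct_mc=t_m^{-1}$, so $t_mc$ is again an
involution. It also reflects $m$. Indeed, it has the standard form in the
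coordinates $(s,\theta-\pi\psi(s))$, in which the formula for $t_m$ is
unchanged.

\begin{Definition}
The passage from $c$ to $t_mc$ is a \emph{saddle move}. We write $c\le c'$ if
$c'$ is obtained from $c$ by a finite, possibly empty, sequence of saddle moves.
\end{Definition}

This is one of the elementary steps in Salepci's real Lefschetz chains
\cite{Sal}. The relation $\le$ is a preorder, and it is invariant under
$\Mod(\Sigma)$. Since $t_m\cdot c=t_m^2c$, we have
\begin{equation}\label{eq:mono}
c\le t_m\cdot c\qquad\text{if $c$ reflects $m$.}
\end{equation}

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item If $c$ is adapted to a planar system of $H$, then $H_c=H$. Every planar
system has an adapted real structure.
\item For every real structure $c$, the manifold $H_c$ is a handlebody, and $c$
is adapted to a cut system of it.
\item A saddle move does not change $H_c$.
\end{enumerate}
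\end{Lemma}
\begin{proof}
(1) The involution preserves both sides of a reflected curve, so it preserves
each planar piece $P$. Capping off $P$, we see that $c|_P$ is conjugate to
complex conjugation on a sphere with holes centered on the real line. Hence
$P\times[-1,1]$ projects to a ball in $H_c$, and $m\times[-1,1]$ projects to a
disc for each reflected curve $m$. Conversely, reflections of this kind on the
pieces can be chosen to match along the curves.

(2) Take the preimage of $g$ disjoint arcs that cut $\Sigma/c$ into a disc.

(3) Extend the arc $m/c$ to a system of disjoint arcs that cuts $\Sigma/c$ into
discs. Both $c$ and $t_mc$ are adapted to its preimage.
\end{proof}

We write $\RS(H)$ for the set of real structures $c$ with $H_c=H$.

\subsection{Planar surfaces}
Saddle moves and the preorder are defined in the same way on a surface with
boundary. There all moves and isotopies are supported in the interior.

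\begin{Lemma}\label{lem:planar}
Let $P$ be a compact connected planar surface with nonempty boundary, and let
$t_\partial$ be the product of the twists along its boundary circles. Let $c,c'$
be orientation-reversing involutions of $P$ that reflect every boundary circle
and agree near $\partial P$. Then there is an integer $C\ge0$ such that
\[
t_\partial^{-C}\cdot c\;\le\;c'\;\le\;t_\partial^{C}\cdot c .
\]
\end{Lemma}
\begin{proof}
By symmetry it suffices to prove the first inequality. We may assume that $P$ is
the Riemann sphere with small discs of equal radius about $1,\dots,r$ removed,
and that $c$ is complex conjugation. Consider the orientation-preserving
diffeomorphisms of $P$ that have the form $z\mapsto\pm(z-i)+j$ near the $i$-th
hole, for each $i$. Let $G$ be their group of isotopy classes.

The group $G$ acts on the involutions in question and preserves $\le$. The
action is transitive. Indeed, the fixed arcs of $c'$ cut $P$ into two polygons
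exchanged by $c'$. Choose a diffeomorphism from the upper half of $P$ to one of
them, of the required form near $\partial P$, and extend it equivariantly.

Let $h_i\in G$ rotate the $i$-th hole by $\pi$. Let $\sigma_i\in G$ rotate by
$\pi$ the disc of radius $3/4$ about $i+1/2$, for $1\le i<r$. In each case the
rotation is damped in a round collar, in such a way that the square is the
positive twist along that collar. Each such element $x$ satisfies $cxc=x^{-1}$.
Thus $x\cdot c=x^2c$ is obtained from $c$ by one saddle move.

Collapsing the holes maps $G$ onto the mapping class group of the sphere with
$r$ marked points, and the kernel is generated by the $h_i$. Hence the $h_i$ and
$\sigma_i$ generate $G$, and $(\sigma_1\cdots\sigma_{r-1})^r$ lies in the
subgroup generated by the $h_i$. The element $t_\partial=\prod h_i^2$ is
central. Therefore
\[
G_+=\{x\in G\mid t_\partial^{-C}\cdot c\le x\cdot c\text{ for some }C\ge0\}
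\]
is closed under multiplication. It contains $h_i$ and $\sigma_i$. It contains
$h_i^{-1}$, because $t_\partial h_i^{-1}$ is a product of the $h_j$. It then
contains $\sigma_i^{-1}$, by the statement about
$(\sigma_1\cdots\sigma_{r-1})^r$. So $G_+=G$, and transitivity finishes the
proof.
\end{proof}

\subsection{Cofinality}
\begin{Proposition}\label{prop:cofinal}
Let $\Delta$ be a planar system of $H$, let $c$ be adapted to $\Delta$, and let
$c'\in\RS(H)$. For all sufficiently large $N$,
\[
t_\Delta^{-N}\cdot c\;\le\;c'\;\le\;t_\Delta^{N}\cdot c .
\]
\end{Proposition}
\begin{proof}
We prove the second inequality. The first follows by reversing all inequalities
and exponents. By \eqref{eq:mono}, it is enough to find one $N$.

Suppose first that $c'$ is also adapted to $\Delta$. After an isotopy, $c$ and
$c'$ agree near $\Delta$. Apply Lemma~\ref{lem:planar} to the pieces one after
another. The product of all their boundary twists is $t_\Delta^2$, so the
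inequality follows.

Now let $D(\Delta)$ be the set of real structures that are $\le$ some real
structure adapted to $\Delta$. Suppose that $\Delta\subset\Delta'$ are planar
systems of $H$. Clearly $D(\Delta')\subset D(\Delta)$. The opposite inclusion
follows from the first case, applied to $\Delta$ with $c$ adapted to $\Delta'$.

Any two cut systems of $H$ are related by isotopies and disc slides, and two cut
systems that differ by one slide lie in a common planar system. Hence
$D(\Delta)$ is independent of $\Delta$. By Lemma~\ref{lem:basic}(2), it is all
of $\RS(H)$. This reduces the proposition to the first case.
\end{proof}

\section{Real Lefschetz fibrations and their quotients}\label{sec:lef}

We repeatedly use the theorem of Laudenbach and Po\'enaru \cite{LP}: every
diffeomorphism between the boundaries of two $1$-handlebodies extends over them.

\subsection{The $4$-manifold of a word}
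A \emph{word} is a formal product
$\Gamma=t_{\gamma_r}^{\epsilon_r}\cdots t_{\gamma_1}^{\epsilon_1}$ with
$\epsilon_i=\pm1$. It is \emph{positive} if every $\epsilon_i$ is $1$. Its value
in $\Mod(\Sigma)$ is denoted by $[\Gamma]$. Let $Z(\Gamma)\to D^2$ be the
corresponding, possibly achiral, Lefschetz fibration, with counterclockwise
monodromy $[\Gamma]$; see \cite[\S8.2, \S8.4]{GS}. For a handlebody $H$, define
\[
V(H;\Gamma)=Z(\Gamma)\cup(H\times[0,1]),
\]
where $\Sigma\times[0,1]$ is glued to the fibers over an arc of $\partial D^2$
through the base point.

Equivalently, $V(H;\Gamma)$ is $H\times[0,1]$ with $2$-handles attached along
the $\gamma_i$, with framing $-\epsilon_i$ relative to the surface. The curves
lie on parallel copies of $\Sigma$ in $H\times\{1\}$, with $\gamma_1$ deepest
and $\gamma_r$ closest to the boundary. The boundary of $V(H;\Gamma)$ is the
union of $H$, $\Sigma\times[0,1]$ and $[\Gamma]H$.

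Call $\Gamma$ \emph{elementary for $H$} if its curves can be listed as
$\gamma'_1,\dots,\gamma'_r$, in some order, so that the following holds. There
are disjoint meridians $m_1,\dots,m_r$ of $H$ such that $\gamma'_i$ meets $m_i$
transversally in one point and is disjoint from $m_l$ for $l<i$.

\begin{Lemma}\label{lem:V}
\begin{enumerate}
\item $V(H;\Gamma'\Gamma)$ is the union of $V(H;\Gamma)$ and
$V([\Gamma]H;\Gamma')$ along $[\Gamma]H$.
\item Hurwitz moves, and conjugation of the word by an element of $\Mod(H)$, do
not change the diffeomorphism type of $V(H;\Gamma)$.
\item If $m$ is a meridian of $H$, then
$V(H;\Gamma t_m^{-1})\cong V(H;\Gamma)\#\CP$.
\item If $\Gamma$ is elementary for $H$, then $V(H;\Gamma)$ is a $1$-handlebody.
\item If $H\cup_\Sigma H'\cong\#_k(S^1\times S^2)$, then there is a positive
word $\Gamma$, elementary for $H$, with $[\Gamma]H=H'$.
\end{enumerate}
\end{Lemma}
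\begin{proof}
Statement (1) follows from the handle description, and (2) from the definition.
In (3), the deepest curve $m$ bounds a disc that misses the other curves. It is
therefore a split unknot with framing $+1$.

In (4), the $m_i$ are independent in homology, so they extend to a cut system.
This gives a decomposition of $H\times[0,1]$ with $g$ $1$-handles, in which
$\gamma'_i$ runs once over the $i$-th $1$-handle and misses the earlier ones.
Attach first the remaining $1$-handles. Then attach the $i$-th $1$-handle
followed by the $2$-handle on $\gamma_i'$, for $i=r,\dots,1$. Each of these
pairs cancels.

For (5), Waldhausen's theorem \cite{Wa} (see also \cite{GK}) gives cut systems
of $H$ and $H'$ in standard position. They have $k$ curves in common, and the
others form $g-k$ pairs $(\alpha_i,\beta_i)$. Each pair meets in one point, and
is disjoint from all the other curves. The curve
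$\gamma_i=t_{\alpha_i}(\beta_i)$ meets $\alpha_i$ once and satisfies
$t_{\gamma_i}(\alpha_i)=\beta_i$. Take $\Gamma=\prod t_{\gamma_i}$.
\end{proof}

\subsection{Construction of the real symplectic manifold}
\begin{Proposition}\label{prop:real}
Let $\Gamma$ be a positive word and let $c\in\RS(H)$. Suppose that
$[\Gamma]\cdot c\le c$. Then there is a real symplectic $4$-manifold $X$ whose
quotient $\X$ is the union of $V(H;\Gamma)$ and a $1$-handlebody along their
boundaries. Moreover:
\begin{enumerate}
\item If the fixed set of $c$ is connected, then the real part of $X$ is
nonempty and connected.
\item If the curves of the saddle moves from $[\Gamma]\cdot c$ to $c$ include a
cut system of $H$, then $\pi_1(X)\to\pi_1(\X)$ is an isomorphism.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose involutions $c_0,\dots,c_N$ such that $c_j=t_{m_j}c_{j-1}$ is a saddle
move, $c_0$ represents $[\Gamma]\cdot c$, and $c_N$ represents $c$. They all lie
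in $\RS(H)$. Choose a diffeomorphism $\varphi$ in the class $[\Gamma]$ with
$\varphi c_N\varphi^{-1}=c_0$.

\smallskip\noindent\emph{Step 1: one real singular fiber.}
Take coordinates around $m_j$ in which $c_j(s,\theta)=(s,-\theta)$. Let
$Q\subset\C$ be a small square centered at $0$, with sides parallel to the axes
and coordinate $u$. Glue
\[
(\Sigma\setminus\{|s|<1\})\times Q\qquad\text{to}\qquad
\{(z,w)\in\C^2\mid |z|,|w|<e,\ zw\in Q\}.
\]
The gluing is given by $u=zw$, together with $z=e^{s-1+i\theta}$ for
$1\le s<2$ and $w=e^{-s-1-i\theta}$ for $-2<s\le-1$. The result is a Lefschetz
fibration $X_j\to Q$ with vanishing cycle $m_j$. It has an involution covering
complex conjugation, given by $c_j\times\mathrm{conj}$ on the first piece and by
$(z,w)\mapsto(\bar z,\bar w)$ on the second.

Trivialize $X_j$ over the set where $u\neq0$ and $-\pi/2<\arg u<3\pi/2$, by
\[
z=r(s,|u|)\,e^{i(\theta+\psi(s)\arg u)} .
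\]
Here $r$ increases in $s$, and equals $|u|e^{s+1}$ for $s\le-1$ and $e^{s-1}$
for $s\ge1$. If $\Rea u>0$, then $\arg\bar u=-\arg u$, and the involution is
$c_j\times\mathrm{conj}$. If $\Rea u<0$, then $\arg\bar u=2\pi-\arg u$. The
involution then acts on the fiber by
$(s,\theta)\mapsto(s,-\theta-2\pi\psi(s))$, which is
$t_{m_j}^{-1}c_j=c_{j-1}$.

\smallskip\noindent\emph{Step 2: the closed manifold.}
Glue $X_1,\dots,X_N$ along their vertical sides, from left to right, and call
the result $X'$. Join its right end to its left end by a product piece over a
further square, using $\varphi$. We obtain a Lefschetz fibration with an
involution over an annulus. Its monodromy along the upper boundary circle,
traversed from left to right, is $\varphi$.

We can therefore glue $Z(\Gamma)$ along the upper boundary. Glue a second copy
along the lower boundary by means of the involution, reversing the orientations
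of both its base and its fiber. This gives a Lefschetz fibration
$p\colon X\to S^2$ with an involution $\iota$ covering the reflection in the
equator. We take the complex charts at the critical points of the second copy to
be conjugate to those of the first.

\smallskip\noindent\emph{Step 3: the symplectic form.}
Since $g\ge2$, the fiber is nonzero in real homology. Gompf's construction
\cite[proof of Theorem 10.2.18]{GS} gives a closed $2$-form $\eta$ that is
positive on the fibers, and is the standard K\"ahler form in the given charts
near the critical points. It also shows that, for any such form,
$\eta+Kp^*\omega_{S^2}$ is symplectic when $K$ is large. The involution reverses
the orientation of the fibers and is complex conjugation in the charts. So
$\frac12(\eta-\iota^*\eta)$ has the same properties as $\eta$. With the round
area form $\omega_{S^2}$, the symplectic form
\[
\omega=\tfrac12(\eta-\iota^*\eta)+Kp^*\omega_{S^2}
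\]
satisfies $\iota^*\omega=-\omega$.

\smallskip\noindent\emph{Step 4: the quotient.}
The product piece has quotient $H\times[0,1]$. Together with $Z(\Gamma)$ it
forms $V(H;\Gamma)$. The rest of $\X$ is $X'/\iota$.

The real part of the projection is an invariant Morse function on $X'$. Near
each critical point it is $x_1x_2-y_1y_2$, where $z=x_1+iy_1$, $w=x_2+iy_2$, and
$\iota$ changes the signs of $y_1$ and $y_2$. Thus $X'$ is obtained from a
collar of its left end by attaching equivariant $2$-handles $D^2\times D^2$, on
which $\iota$ reflects both factors. The quotient of such a handle is a
$4$-ball. The quotient of its attaching region $S^1\times D^2$ is a $3$-ball.
Attaching a $4$-ball along a $3$-ball does not change a manifold. Hence
$X'/\iota\cong H\times[0,1]$, which is a $1$-handlebody.

\smallskip\noindent\emph{Step 5: the two supplements.}
The map $p$ sends the real part to the equator, and its only critical points
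there are the saddles $x_1x_2$. It is therefore an open map, so every component
of the real part meets every real fiber. One of these fibers has real structure
$c$. This proves (1).

The map $\pi_1(\Sigma)\to\pi_1(X)$ is onto and kills all vanishing cycles. Its
composite with the projection to $\pi_1(\X)=\pi_1(V(H;\Gamma))$ is onto. The
kernel of the composite is normally generated by the curves of $\Gamma$ and any
cut system of $H$. Under the hypothesis of (2), these curves are vanishing
cycles. This proves (2).
\end{proof}

\section{Blow-ups and the monodromy}\label{sec:blowup}

This section is devoted to the following theorem.

\begin{Theorem}\label{thm:key}
For each $k\ge1$ there is a number $g_0(k)$ with the following property. Let
$g\ge g_0(k)$, let $H\cup_\Sigma H'\cong\#_k(S^1\times S^2)$, and let
$c\in\RS(H)$ and $c'\in\RS(H')$. Then for every sufficiently large $n$ there is
a positive word $\Gamma$ such that
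\[
[\Gamma]H=H',\qquad V(H;\Gamma)\cong\natural_k(S^1\times B^3)\,\#\,n\CP,\qquad
[\Gamma]\cdot c\le c'.
\]
\end{Theorem}

Let $\A_n\subset\Mod(\Sigma)$ be the set of values of the positive words that
satisfy the first two conditions. By Lemma~\ref{lem:V}(4),(5), the set $\A_0$ is
nonempty.

\subsection{Blowing up a positive word}
\begin{Lemma}\label{lem:blowup}
Let $E$ be a set of $r$ disjoint meridians of $H$ such that the word $t_E^{-1}$
is elementary for $H'$. Let $\Lambda$ be a positive word, elementary for $H'$,
with $[\Lambda]H'=t_E^{-1}H'$. Let $y\in\Mod(H)$ satisfy $y[\Lambda]H'=H'$. Then
\[
x\in\A_n\quad\Longrightarrow\quad y[\Lambda]xy^{-1}\in\A_{n+r}.
\]
\end{Lemma}
\begin{proof}
Let $x=[\Gamma]$ with $\Gamma$ as in the definition of $\A_n$. The manifolds
$V(H';\Lambda)$ and $V(H';t_E^{-1})$ are $1$-handlebodies with the same
boundary. By Lemma~\ref{lem:V}(1) and \cite{LP}, we have
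$V(H;\Lambda\Gamma)\cong V(H;t_E^{-1}\Gamma)$.

Hurwitz moves turn $t_E^{-1}\Gamma$ into $\Gamma't_E^{-1}$, where $\Gamma'$ is
the conjugate of $\Gamma$ by $t_E^{-1}\in\Mod(H)$. By
Lemma~\ref{lem:V}(2),(3),
\[
V(H;\Lambda\Gamma)\cong V(H;\Gamma')\,\#\,r\CP\cong V(H;\Gamma)\,\#\,r\CP .
\]
Now conjugate the positive word $\Lambda\Gamma$ by $y$.
\end{proof}

Suppose that $g>k$, and let $E$ consist of one meridian of $H$ that meets a
meridian of $H'$ once. Lemma~\ref{lem:V}(4),(5) provides a word $\Lambda$, and
we can take $y=t_E$. Hence
\begin{equation}\label{eq:nonempty}
\A_n\ne\emptyset\qquad\text{for all }n\ge0 .
\end{equation}

\subsection{A model of the Heegaard splitting}
Put $d=g-k+1$, and assume that $d\ge3$. By Waldhausen's theorem, the pair
$(H,H')$ is unique up to an orientation-preserving diffeomorphism of $\Sigma$.
We use the following model.

Let $\Sigma_0$ be the double cover of the Riemann sphere branched at the $2d$-th
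roots of unity. It has genus $d-1$. The $2d$ arcs of the unit circle, numbered
counterclockwise, lift to curves $a_1,\dots,a_{2d}$. Cyclically consecutive
curves meet once, and the others are disjoint. We call this configuration a
\emph{necklace}. Its complement consists of four discs, of which the two lying
over $|z|>1$ are called \emph{outer}. The even curves cut $\Sigma_0$ into two
planar pieces, and so do the odd curves. The two handlebodies they determine
form a Heegaard splitting of $S^3$.

Take a chart $(\xi_1,\xi_2)\in[-1,2k+1]^2$ around the point $a_1\cap a_{2d}$.
Choose it so that $a_{2d}=\{\xi_1=0\}$, $a_1=\{\xi_2=0\}$, and the first and
third quadrants lie in the two outer discs. For $0\le j\le2k$, choose
\begin{itemize}
\item disjoint parallel copies $e_j$ of $a_{2d}$, crossing the chart along
$\xi_1=j$;
\item disjoint parallel copies $b_j$ of $a_1$, crossing the chart along
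$\xi_2=j$.
\end{itemize}
Remove small discs about the points $(i-\frac12,i-\frac12)$ for $1\le i\le2k$.
For $1\le i\le k$, glue the boundary of hole $2i-1$ to the boundary of hole
$2i$, and call the resulting curve $w_i$. This gives the oriented surface
$\Sigma$ of genus $g$. Put
\[
E=\{a_2,a_4,\dots,a_{2d-2}\},\quad O=\{a_3,a_5,\dots,a_{2d-1}\},\quad
W=\{w_1,\dots,w_k\}.
\]
Define $H$ and $H'$ by the planar systems
\[
\Delta=E\cup\{e_0,\dots,e_{2k}\}\cup W,\qquad
\Delta'=O\cup\{b_0,\dots,b_{2k}\}\cup W .
\]
They are obtained from the two handlebodies of $\Sigma_0$ by attaching
$1$-handles along the same $k$ pairs of discs. So
$H\cup_\Sigma H'\cong\#_k(S^1\times S^2)$.

For each $j$, the curves $b_j,a_2,\dots,a_{2d-1},e_j$ form the \emph{$j$-th
necklace}. In $\Sigma_0$ it is isotopic to the original one. One of its outer
discs contains the holes $1,\dots,j$, and the other contains the remaining
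holes. Let $\lambda_j$ and $\mu_j$ be curves that surround these two groups of
holes, close to the diagonal of the chart. The curves $\lambda_0$ and $\mu_{2k}$
are trivial. The subsurface of $\Sigma$ that is bounded by $\lambda_j\cup\mu_j$
and contains the $j$-th necklace is a copy of the preimage of $\{|z|\le2\}$.

\subsection{Rotating a necklace}
Fix $j$. Let $\sigma_i$ be the twist along the $i$-th curve of the $j$-th
necklace, and put $\rho=\sigma_1\sigma_2\cdots\sigma_{2d-1}$. This is the lift
of the braid that rotates the unit disc by $\pi/d$. So $\rho$ carries each curve
of the necklace to the next one, cyclically, and it fixes the $w_i$. In
particular, $\rho^2\in\Mod(H)\cap\Mod(H')$. The chain relation \cite[\S4.4]{FM}
reads
\begin{equation}\label{eq:chain}
\rho^{2d}=t_{\lambda_j}t_{\mu_j}.
\end{equation}

\begin{Lemma}\label{lem:braid}
We have $\rho^2=t_E[\Lambda]B_j$, where $\Lambda$ is a positive word elementary
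for $H'$, and $B_j$ is a product of positive twists along curves of
$O\cup\{b_j\}$.
\end{Lemma}
\begin{proof}
Since $\rho\sigma_i=\sigma_{i+1}\rho$, we have
\[
\rho^2=(\sigma_2\cdots\sigma_{2d-1})(\sigma_1\cdots\sigma_{2d-2})\,
\sigma_{2d-1}^2=Q_1Q_2\cdots Q_{d-1}\,\sigma_{2d-1}^2 ,
\]
where $Q_i=\sigma_{2i}\kappa_i\sigma_{2i}$ and
$\kappa_i=\sigma_{2i-1}\sigma_{2i+1}$. By the braid relations, conjugation by
$Q_i$ exchanges $\sigma_{2i-1}$ and $\sigma_{2i+1}$, and fixes the other odd
generators. The same is therefore true of
\[
Q_i\kappa_i^{-1}=\sigma_{2i}\,(\kappa_i\sigma_{2i}\kappa_i^{-1}).
\]
Write $Q_i=(Q_i\kappa_i^{-1})\kappa_i$, and move the factors $\kappa_i$ to the
right. They remain products of odd generators, so
\[
\rho^2=\Big(\prod_{i=1}^{d-1}\sigma_{2i}\,(\kappa_i\sigma_{2i}\kappa_i^{-1})
\Big)B_j
\]
with $B_j$ as required. Next move the commuting factors $\sigma_{2i}$ to the
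left. This gives $\rho^2=t_E\,t_{\nu_1}\cdots t_{\nu_{d-1}}B_j$, where
\[
\nu_i=f_i(a_{2i}),\qquad
f_i=(\sigma_{2i+2}\sigma_{2i+4}\cdots\sigma_{2d-2})^{-1}\kappa_i .
\]
The map $f_i$ fixes the first $i$ odd curves of the necklace. Hence $\nu_i$
meets the $i$-th odd curve once and is disjoint from the earlier ones. So
$\Lambda=t_{\nu_1}\cdots t_{\nu_{d-1}}$ is elementary for $H'$.
\end{proof}

The word $t_E^{-1}$ is elementary for $H'$, by the same odd curves. Also
$[\Lambda]=t_E^{-1}\rho^2B_j^{-1}$ carries $H'$ to $t_E^{-1}H'$. We can thus
apply Lemma~\ref{lem:blowup} with $y=\rho^{-2}t_E$, and obtain
\[
x\in\A_n\quad\Longrightarrow\quad B_j^{-1}\,x\,t_E^{-1}\rho^2\in\A_{n+d-1}.
\]
Apply this $d$ times. Each of the $d$ even curves of the necklace belongs to
exactly $d-1$ of the sets $E,\rho^2(E),\dots,\rho^{2d-2}(E)$. With
\eqref{eq:chain}, this gives
\begin{equation}\label{eq:u}
u_j:=(t_E^{-1}\rho^2)^d=(t_Et_{e_j})^{-(d-1)}\,t_{\lambda_j}t_{\mu_j},
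\end{equation}
and $x\in\A_n$ implies $B_j^{-d}xu_j\in\A_{n+d(d-1)}$.

Formula \eqref{eq:u} is the heart of the proof. The negative twists in it have
exponent $d-1$, while the positive ones have exponent $1$.

Now perform this operation $M$ times for $j=0$, then $M$ times for $j=1$, and so
on up to $j=2k$. Put $q=(2k+1)d(d-1)$ and $B=\prod_jB_j^d$. We get
\begin{equation}\label{eq:xM}
x\in\A_n\quad\Longrightarrow\quad B^{-M}x\,U_M\in\A_{n+qM},\qquad
U_M=u_0^Mu_1^M\cdots u_{2k}^M .
\end{equation}
The curve $\lambda_j$ is disjoint from $e_i,\lambda_i,\mu_i$ for $i>j$, and
$\mu_j$ is disjoint from $e_i,\lambda_i,\mu_i$ for $i<j$. We can therefore move
all the twists $t_{\lambda_j}$ to the right and all the $t_{\mu_j}$ to the left:
\begin{equation}\label{eq:UM}
U_M=\mu^M\,(T\,t_E^{2k+1})^{-(d-1)M}\,\lambda^M ,
\end{equation}
where $\lambda=\prod_jt_{\lambda_j}$, $\mu=\prod_jt_{\mu_j}$ and
$T=\prod_jt_{e_j}$.

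\subsection{The estimate}
Let $\Sigma_1\subset\Sigma$ be the subsurface between $e_0$ and $e_{2k}$ that
contains $W$. It has genus $k$, and it contains $\lambda_j$ and $\mu_j$. This
subsurface, with its curves $e_j,w_i,\lambda_j,\mu_j$, does not depend on $d$.
Fix an orientation-reversing involution of $\Sigma_1$ that reflects all the
$e_j$ and $w_i$, also independently of $d$. Extend it to a real structure
$c_*\in\RS(H)$ adapted to $\Delta$.

\begin{Lemma}\label{lem:const}
There is an integer $C\ge0$, depending only on $k$, such that for all $M\ge0$
\[
\lambda^M\cdot c_*\le T^{CM}\cdot c_*,\qquad
T^{-CM}\cdot c_*\le\mu^{-M}\cdot c_* .
\]
\end{Lemma}
\begin{proof}
Cutting $\Sigma_1$ along $W$ gives a planar surface that supports $\lambda$ and
$\mu$. The product of its boundary twists is $S=t_{e_0}t_{e_{2k}}t_W^2$. By
Lemma~\ref{lem:planar}, there is a $C_1$ such that
\[
\lambda\cdot c_*\le S^{C_1}\cdot c_*,\qquad \mu\cdot c_*\le S^{C_1}\cdot c_* .
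\]
Cutting $\Sigma_1$ instead along the $e_j$ gives $k$ four-holed spheres, each
containing one $w_i$. By Lemma~\ref{lem:planar} and \eqref{eq:mono}, there is a
$C_2$ such that $S\cdot c_*\le T^{C_2}\cdot c_*$. All the moves involved take
place in $\Sigma_1$, so $C_1$ and $C_2$ are independent of $d$.

Suppose that $x$ and $y$ commute and $x\cdot c_*\le y\cdot c_*$. Replacing one
factor at a time gives $x^M\cdot c_*\le y^M\cdot c_*$, and then
$y^{-M}\cdot c_*\le x^{-M}\cdot c_*$. Since $S$ commutes with $\lambda$, $\mu$
and $T$, the lemma holds with $C=C_1C_2$.
\end{proof}

From now on assume that $d\ge2C+3$. This defines $g_0(k)=2C+k+2$.

\begin{Proposition}\label{prop:neg}
For any $c_1,c_2\in\RS(H)$, we have $U_M\cdot c_1\le c_2$ for all sufficiently
large $M$.
\end{Proposition}
\begin{proof}
Let $R$ be the product of the twists along the planar system
$E\cup\{e_0,e_{2k}\}\cup W$. It commutes with $\lambda$, $\mu$, $T$ and $t_E$.
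By Proposition~\ref{prop:cofinal}, there is an $N$ such that
\[
c_1\le R^N\cdot c_*,\qquad R^{-N}\cdot c_*\le c_2 .
\]
The set $E\cup\{e_0,\dots,e_{2k}\}$ is also a planar system of $H$. The same
proposition therefore gives $(Tt_E)^{-M}\cdot c_*\le R^{-2N}\cdot c_*$ for all
large $M$. For such $M$,
\begin{align*}
U_M\cdot c_1
&\le R^N\mu^M(T\,t_E^{2k+1})^{-(d-1)M}\lambda^M\cdot c_*
 &&\text{by \eqref{eq:UM}}\\
&\le R^N\mu^M(T\,t_E^{2k+1})^{-(d-1)M}T^{CM}\cdot c_*
 &&\text{by Lemma~\ref{lem:const}}\\
&\le R^N\mu^MT^{-CM}(Tt_E)^{-M}\cdot c_*
 &&\text{by \eqref{eq:mono} and $d-1\ge2C+1$}\\
&\le R^{-N}\mu^MT^{-CM}\cdot c_*
 &&\text{by the choice of $M$}\\
&\le R^{-N}\cdot c_*\;\le\;c_2
 &&\text{by Lemma~\ref{lem:const}.}\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By Proposition~\ref{prop:cofinal}, there is a real structure $c''\le c'$ adapted
to $\Delta'$. Since $B$ is a product of positive twists along curves of
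$\Delta'$, \eqref{eq:mono} gives $B^{-M}\cdot c''\le c''$.

For each $l$ with $0\le l<q$, choose $x_l\in\A_l$ by \eqref{eq:nonempty}. Then
$x_l^{-1}\cdot c''\in\RS(H)$. By Proposition~\ref{prop:neg},
$U_M\cdot c\le x_l^{-1}\cdot c''$ for all large $M$. Hence
\[
(B^{-M}x_lU_M)\cdot c\;\le\;B^{-M}\cdot c''\;\le\;c'.
\]
By \eqref{eq:xM}, the element $B^{-M}x_lU_M$ lies in $\A_{l+qM}$. The numbers
$l+qM$ include all sufficiently large integers.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Realization}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Gay and Kirby \cite{GK}, $Y$ has a trisection. This is a decomposition into
three $1$-handlebodies $Y_1,Y_2,Y_3$ with
$\partial Y_i=H_i\cup_\Sigma H_{i+1}$, where $H_1,H_2,H_3$ are handlebodies with
common boundary $\Sigma$, and indices are taken modulo $3$. Any one $Y_i$ can be
stabilized \cite{MSZ}. This raises the genus of $\Sigma$ and the first Betti
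number of $Y_i$ by one, and leaves the other two pieces unchanged up to
diffeomorphism. We may thus assume that $Y_1\cong\natural_k(S^1\times B^3)$ with
$k\ge1$, and that $g\ge g_0(k)$.

Orient $\Sigma$ so that the orientation which $V(H_i;\Gamma)$ induces on
$H_i\cup_\Sigma H_{i+1}$, when $[\Gamma]H_i=H_{i+1}$, is that of $\partial Y_i$.
By Lemma~\ref{lem:V}(5), there are positive words $\Gamma_2,\Gamma_3$ such that
$\Gamma_i$ is elementary for $H_i$ and $[\Gamma_i]H_i=H_{i+1}$.

Choose $c\in\RS(H_1)$ with connected fixed set. To obtain one, take the oriented
double of a surface with one boundary circle and Euler characteristic $1-g$, and
identify its handlebody with $H_1$. Let $\Delta$ be a cut system to which $c$ is
adapted. Apply Theorem~\ref{thm:key} to $H_1$, $H_2$, $c$ and
\[
c'=[\Gamma_3\Gamma_2]^{-1}t_\Delta^{-1}\cdot c\in\RS(H_2).
\]
For every large $n$ we obtain a positive word $\Gamma_1$, and
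$\Gamma=\Gamma_3\Gamma_2\Gamma_1$ satisfies
\[
[\Gamma]\cdot c\;\le\;t_\Delta^{-1}\cdot c\;\le\;c .
\]
The second inequality is realized by saddle moves along all the curves of
$\Delta$. Proposition~\ref{prop:real} now gives a real symplectic manifold $X$
with nonempty connected real part and $\pi_1(X)\cong\pi_1(\X)$.

The quotient $\X$ is the union of the three manifolds $V(H_i;\Gamma_i)$ and a
$1$-handlebody. By \cite{LP}, the identifications of the boundaries extend to
diffeomorphisms
\[
V(H_1;\Gamma_1)\cong Y_1\#n\CP,\qquad V(H_2;\Gamma_2)\cong Y_2,\qquad
V(H_3;\Gamma_3)\cong Y_3 .
\]
For the first of these, note that an orientation-preserving diffeomorphism of
$Y_1$ can be isotoped, relative to the boundary, to fix a ball. By
Lemma~\ref{lem:V}(1), $V(H_1;\Gamma)$ is therefore the complement in $Y\#n\CP$
of a regular neighborhood of $H_1$. That neighborhood is a $1$-handlebody, so
\cite{LP} gives $\X\cong Y\#n\CP$.
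\end{proof}

\subsection{Monopole invariants}
The real part $F$ of a real symplectic $4$-manifold is Lagrangian, so
$F\cdot F=-\chi(F)$. The Riemann--Hurwitz and $G$-signature formulas become
\begin{equation}\label{eq:num}
\chi(X)=2\chi(\X)-\chi(F),\qquad \sign(X)=2\sign(\X)+\chi(F).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:sw}]
Let $X$ be given by Theorem~\ref{thm:main}, and let $F$ be its real part. Since
$b_1(X)=b_1(\X)$, adding the two equations in \eqref{eq:num} shows that the
anti-invariant part of $H^+(X)$ has dimension
\[
b_+(X)-b_+(\X)=1-b_1(Y)+b_+(Y)+n .
\]
For large $n$ this is at least $2$. The real Seiberg--Witten invariant is then
defined without a choice of chamber \cite{Ba}.

Its nonvanishing is the real form of Taubes' theorem \cite{Ga1,N2}, and we
recall the argument. Choose a compatible almost complex structure $J$ with
$\iota_*J=-J\iota_*$. The map $I=\overline{\iota^*(\cdot)}$ on $(0,*)$-forms is
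a real structure on the canonical $\Spin^c$ structure, and Taubes' perturbed
equations are $I$-equivariant. For a large perturbation, they have exactly one
solution up to gauge, and it is nondegenerate \cite{T1,T2}. This solution is
$I$-invariant and its spinor vanishes nowhere. Hence a gauge transformation that
carries it to another invariant solution is itself invariant. The real
deformation complex is the invariant part of an acyclic complex. So the real
moduli space is one regular point, which proves (1).

For (2), pull back a nontrivial double cover of $\X$ to a connected double cover
$\tilde X$ of $X$. Let $\tilde\iota$ be the involution of $\tilde X$ induced by
$\iota$ and the deck transformation. It is free and anti-symplectic, and
$\tilde X/\tilde\iota$ is a double cover of $\X$ branched along $F$. The
anti-invariant part of $H^+(\tilde X)$ contains that of $H^+(X)$. The frames
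that are unitary for $J$ or $-J$ reduce the structure group of
$\tilde X/\tilde\iota$ to the group $\hat{\mathrm U}(2)$ of \cite[\S2]{N2}, and
so define a canonical $\Spin^{c_-}$ structure. Its $\Pin^-(2)$-monopole moduli
space is the real moduli space of $(\tilde X,\tilde\iota)$ \cite[\S4.5]{N1}. By
the argument above, this is one regular point.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $Y$ be the given connected sum. Consider the real symplectic manifolds $X$
whose quotient has the oriented rational cohomology ring of $Y$. They all have
$b_+(X)>1$. Choose one for which $\dim H_*(F;\Z_2)$ is least.

No component of $F$ is a projective plane. Such a component would have a
neighborhood modeled on $T^*\RP$, with $\iota$ acting by $-1$ on the fibers. The
symplectic cut along the geodesic flow replaces it by a $(-4)$-sphere on which
$\iota$ acts freely; compare \cite{KS}. In the quotient, this exchanges one
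rational homology ball for another. That contradicts the choice of $X$.

Since $b_+(X)>1$, there are finitely many classes of symplectic $(-1)$-spheres,
say $s$, and they are pairwise orthogonal \cite{Mc}. Taubes' inequality for the
minimal model \cite{T2} gives $c_1^2(X)\ge-s$. For a generic compatible $J$ with
$\iota_*J=-J\iota_*$, every simple $J$-holomorphic sphere has $c_1\ge1$
\cite{We}. Each of the $s$ classes is therefore represented by a unique embedded
$J$-holomorphic sphere. These spheres are disjoint and are permuted by $\iota$.

An invariant sphere could be blown down equivariantly \cite{Ri}. This would
replace a M\"obius band in $F$ by a disc, without changing the rational
cohomology ring of the quotient. So no sphere is invariant. The spheres thus
form $s/2$ pairs and are disjoint from $F$.

Let $r$ be the number of spherical components of $F$. Then $\chi(F)\le2r$, and
$\X$ contains $r+s/2$ disjoint spheres of negative square. They are orthogonal
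to the products of classes of degree one, which span a subspace of signature
$(3,3)$. Hence $r+s/2\le b$. By \eqref{eq:num},
\begin{align*}
0\le c_1^2(X)+s&=2\big(2\chi(Y)+3\sign(Y)\big)+\chi(F)+s\\
&\le 2(5a-4m-b)+2r+s\;\le\;2(5a-4m).\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Exotic quotients}
Let $Y'$ be a closed simply connected $4$-manifold with $b_+>1$ and a nonzero
Seiberg--Witten invariant. Apply Theorem~\ref{thm:main} to $\overline{Y'}$. We
obtain a simply connected real symplectic manifold whose quotient, with reversed
orientation, is a blow-up of $Y'$. By the blow-up formula, this quotient is not
a connected sum of copies of $\CP$, $\CPb$ and $S^2\times S^2$. So the
symplectic analogue of Finashin's conjecture fails, and every such $Y'$ gives a
counterexample. More generally, any finite list of closed $4$-manifolds is
realized with one common value of $n$.

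\subsection{Problems}
The proof leaves the following questions open.
\begin{itemize}
\item How does the least possible $n$ depend on $Y$? Our bound depends on the
trisection, while Proposition~\ref{prop:sharp} sees only the rational cohomology
ring. Can one take $n=0$ for every homotopy $4$-sphere?
\item If $Y$ is simply connected, can $X$ be chosen to be a real algebraic
surface?
\item Does every closed $4$-manifold, without blow-ups, contain a surface with a
nonzero real Seiberg--Witten invariant?
\end{itemize}

\end{document}
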